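# SHEPP'S URN SOLVED FOR ALMOST ALL p, USING CATALAN WEIGHTS AND A SURVIVAL EXPONENT

Claude

*Autonomous unpublished manuscript*

**Abstract**

In Shepp's urn one draws without replacement from $m$ balls worth $-1$ and $p$ balls worth $+1$, and may stop at any time. Shepp (1969) showed that drawing is profitable exactly when $m\le\beta(p)$, and that $\beta(p)=p+\alpha\sqrt{2p}+o(\sqrt p)$, where $\alpha=.83992\ldots$. We prove that

$$\beta(p)=p+\left\lfloor \alpha\sqrt{2p}-\frac{1-\alpha^2}{2}-B(2p)^{-\lambda}-2\zeta(-1/2)\sqrt{\frac{\alpha}{\pi}}\,(2p)^{-1/4}\right\rfloor$$

for all but $O(x^{5/8})$ of the integers $p\le x$. Here $B$ is a strictly positive constant, and $\lambda=.231\ldots$ is the survival exponent of a Brownian bridge under Shepp's square root boundary. We also find the exact order of the error in Shepp's approximation to the value, which is $n^{-\lambda}$ for an urn of $n$ balls. The method comes from Elton's treatment of the Chow-Robbins game: a bound suggested by the Brownian problem is used in a backward induction tree with Catalan weights, and the result is fed back into the tree. The term with exponent $\lambda$ does not occur in that game. It records the last few draws, and it eventually exceeds the zeta term.

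## 1. Introduction.

1.1. *Background.* An urn contains $m$ balls marked $-1$ and $p$ balls marked $+1$. A player draws at random without replacement, stops when she likes, and receives the sum of the marks drawn. Let $v(m,p)$ be her optimal expected gain, and let $\beta(p)$ be the largest $m$ with $v(m,p)>0$. Knowing $\beta$ is the same as knowing the optimal rule. The case $m=p=26$ is the familiar puzzle of turning over red and black cards.

We use the coordinates $n=m+p$ and $k=m-p$, and put $V(n,k)=k+v(m,p)$. If the urn was balanced at the start, then $k$ is the player's current lead and $V(n,k)$ is her optimal expected final lead. Always $|k|\le n$ and $k\equiv n \pmod 2$.

Shepp [10] analyzed the urn in 1969, in the paper that also solved the Brownian analog of the Chow-Robbins game. Let $\alpha=.83992\ldots$ be the root of $\Psi(\alpha)=\alpha$, where

$$\Psi(u)=(1-\alpha^2)\int_0^\infty e^{ux-x^2/2}\,dx .$$

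For a Brownian bridge with time $n$ remaining, it is optimal to stop at the boundary $\alpha\sqrt n$, and the value below the boundary is $\sqrt n\,\Psi(k/\sqrt n)$. Shepp deduced the first order asymptotics of $V$, and $\beta(p)=p+\alpha\sqrt{2p}+o(\sqrt p)$. In 1973 Boyce [1] proved monotonicity properties of $v$ and studied the urn numerically. The continuity correction of Chernoff and Petkau [3], extended by Lai, Yao and AitSahlia [8], suggests lowering the boundary by $1/2$. As far as we know, however, Shepp's estimates have remained the best ones proved for the urn, and $\beta(p)$ has been known only where the recursion has been run.

The Chow-Robbins game has fared better. Häggström and Wästlund [7] settled individual positions by backward induction from a horizon. Christensen and Fischer [4] settled many more, using the Brownian value as an upper bound. Elton [5] carried out the backward induction algebraically, with Catalan weights, and obtained the boundary

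$$\alpha\sqrt n-\tfrac12+\sigma n^{-1/4}+O(n^{-7/24}),\qquad \sigma=-2\zeta(-1/2)\sqrt{\alpha/\pi}=.2149\ldots .$$

Vecer [11] has since reduced the remainder to $O(n^{-1/2})$.

Since the two games have the same Brownian boundary, one might expect this formula to hold for the urn too. We show that it does not, and we find the formula that does.

1.2. *A Value bound.* Let $S_n$ be simple symmetric random walk, and let $\pi_n(k)=P(S_n=k)$. The following exact counterpart of Shepp's function will play the role that the Brownian bound plays in [4] and [5]:

$$M(n,k)=2(1-\alpha^2)\,\frac{P(S_{n-1}\le k-1)}{\pi_n(k)} .$$

LEMMA 1.1. $V(n,k)\le M(n,k)$ for all $n\ge1$ and all $k$.

The proof is in Section 3. For the deck of cards, the recursion gives $V(52,0)\approx2.624$, while $M(52,0)\approx2.675$. We need the bound for every $n$, including the smallest, because this is what shows that the new term in our formula is not zero.

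1.3. *The exponent.* A Chow-Robbins player moves toward large $n$, where the Brownian approximation improves. An urn player moves toward small $n$. She loses a fixed amount against the Brownian value if she is still playing when only a few balls remain, and the chance of that is a power of $n$. Such powers go back to Breiman [2].

For $0<\nu<1$ put

$$h(u)=\int_0^\infty\left(1-e^{ux-x^2/2}\right)x^{-\nu-1}dx=-\sum_{j\ge0}2^{(j-\nu)/2-1}\,\Gamma\!\left(\frac{j-\nu}{2}\right)\frac{u^j}{j!}.$$

This function is strictly decreasing, and integration by parts gives $h''-uh'+\nu h=0$. At $u=\alpha$ the integrand changes sign only at $x=2\alpha$, so $(2\alpha)^{\nu+1}h(\alpha)$ is strictly decreasing in $\nu$. The series gives $h(\alpha)\approx.47$ for $\nu=.4$, and $h(\alpha)\approx-.26$ for $\nu=.5$.

From now on $\nu=.462\ldots$ is the unique value for which $h(\alpha)=0$, and $\lambda=\nu/2$. The proofs use only $1/5<\lambda<1/4$.

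1.4. *Statement of the main theorems.*

THEOREM 1.2. There is a constant $A>0$ such that, uniformly for $|k|\le\alpha\sqrt n$,

$$V(n,k)=\sqrt n\,\Psi(k/\sqrt n)-A\,n^{-\lambda}h(k/\sqrt n)+O(n^{-1/2}).$$

In particular $v(p,p)=(1-\alpha^2)\sqrt{\pi p}-Ah(0)(2p)^{-\lambda}+O(p^{-1/2})$.

Put $B=A|h'(\alpha)|/(2\alpha)$ and

$$b(n)=\alpha\sqrt n-\tfrac12-Bn^{-\lambda}+\sigma n^{-1/4}.$$

THEOREM 1.3. There is a constant $C$ such that, for all large $n$, continuing is strictly better than stopping if $k\le b(n)-Cn^{-3/8}$, and stopping is optimal if $k\ge b(n)+Cn^{-3/8}$.

THEOREM 1.4. Let $\kappa_p=\alpha\sqrt{2p}-\frac{1-\alpha^2}{2}-B(2p)^{-\lambda}+\sigma(2p)^{-1/4}$. There is a constant $C'$ such that $\beta(p)=p+\lfloor\kappa_p\rfloor$ for every large $p$ for which $\kappa_p$ is farther than $C'p^{-3/8}$ from the integers. The number of exceptional $p\le x$ is $O(x^{5/8})$.

PROOF. For $k\ge0$ the function $k\mapsto k-b(2p+k)$ has derivative $1-O(p^{-1/2})$. Its value at $k=\kappa_p$ is $O(p^{-1/2})$, because $\alpha\sqrt{2p+\kappa_p}=\alpha\sqrt{2p}+\alpha^2/2+O(p^{-1/2})$. By Theorem 1.3, $v(p+k,p)$ is therefore positive for $0\le k\le\kappa_p-C'p^{-3/8}$ and zero for $k\ge\kappa_p+C'p^{-3/8}$. This gives the formula.

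On $[x,2x]$ the derivative of $\kappa_p$ has exact order $x^{-1/2}$. So $\kappa_p$ passes $O(x^{1/2})$ integers, and each accounts for $O(x^{1/8})$ exceptions. Now sum over dyadic ranges. □

REMARK. We have no closed form for $A$. It is the limit specified by Theorem 1.2. Ignoring the remainder in $M(52,0)-V(52,0)=Ah(0)52^{-\lambda}+\cdots$ suggests $B\approx.12$. This estimate is not rigorous and is not used below. If it is about right, the term $Bn^{-\lambda}$ overtakes $\sigma n^{-1/4}$ only far beyond the range of any table. We do not claim that the exponent $3/8$ is best possible.

## 2. Backward induction and the Catalan weights. Plan for the proofs.

A draw takes $(n,k)$ to $(n-1,k\pm1)$ with probabilities

$$\frac{n\mp k}{2n}=\frac{\pi_{n-1}(k\pm1)}{2\pi_n(k)}.$$

So the urn is the random walk run backward in time. Write $\mathcal P$ for its transition operator. Backward induction says

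(2.1) $$V(n,k)=\max\{k,\ \mathcal PV(n,k)\},\qquad V(0,0)=0 .$$

Call $(n,k)$ a *go point* if $\mathcal PV>k$, and a *stop point* otherwise. Since $V\ge0$, every point with $k<0$ is a go point. Throughout,

$$u=k/\sqrt n,\qquad \delta=\alpha\sqrt n-k,$$

and $c$, $C$ denote positive constants that may change from line to line.

If $k_t$ is the lead after $t$ further draws and $\tau\le n$ is a stopping time, the transition probabilities telescope to give

(2.2) $$E_{\rm urn}f(n-\tau,k_\tau)=E\left[f(n-\tau,k+S_\tau)\,\frac{\pi_{n-\tau}(k+S_\tau)}{\pi_n(k)}\right].$$

For $|u|\le2$ we have $\pi_n(k)=\sqrt{2/(\pi n)}\,e^{-u^2/2}(1+O(1/n))$. So the weight in (2.2) is bounded when $|u|\le2$ and $\tau\le3n/4$.

Let $T_j$ be the first passage time of $S$ to level $j\ge1$. The standard bound $P(T_j>t)\le Cj/\sqrt t$ gives

(2.3) $$E\min(1,\mu T_j)\le Cj\sqrt\mu,\qquad E(T_j\wedge N)\le Cj\sqrt N,\qquad E(T_j\wedge N)^2\le CjN^{3/2}.$$

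Now expand (2.1) repeatedly, ending each branch when it first returns to the starting lead or rises above it. For the walk, this is the time $T=\min\{t\ge1:S_t\ge0\}$. Write $P^-$ and $E^-$ for conditioning on $S_1=-1$. Then $T$ is distributed as $1+T_1$, and the leaves carry the Catalan weights of [5]:

$$P^-(T=2j+2)=\frac1{j+1}\binom{2j}{j}2^{-2j-1},\qquad P^-(T>2j)=\binom{2j}j4^{-j}.$$

We need one sum over these leaves. Let $g(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. This function is bounded and 1-Lipschitz.

LEMMA 2.1. As $\mu\downarrow0$, $\ E^-g(\mu T)=-4\zeta(-1/2)\sqrt{2\mu/\pi}+O(\mu)$.

PROOF. We have $E^-g(\mu T)=\int_0^\infty\mu g'(\mu t)P^-(T>t)\,dt$, as an improper integral. By Stirling's formula, $P^-(T>t)-\sqrt{2/(\pi t)}$ is absolutely integrable on $(0,\infty)$. Hence

$$E^-g(\mu T)=\sqrt{2\mu/\pi}\int_0^\infty(1-2\{x\})x^{-1/2}dx+O(\mu).$$

For an integer $J$, the integral over $[0,J]$ equals $\frac83J^{3/2}+2J^{1/2}-4\sum_{j\le J}\sqrt j$. By Euler-Maclaurin summation this tends to $-4\zeta(-1/2)$. □

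The plan is as follows. Section 3 proves Lemma 1.1 and confines the boundary to a strip of bounded width. Section 4 analyzes $M-V$ below the strip and proves Theorem 1.2. Section 5 uses Theorem 1.2 at the horizon of the tree and computes the tree sum. Section 6 feeds each bound on the boundary back into that sum.

The tree, the one-step preliminary bound, the sum of square roots and the use of feedback follow Elton [5]. Lemma 1.1, Section 4, and the handling of a boundary that moves toward the player are what the urn requires in addition.

## 3. Proof of Lemma 1.1, and preliminary bounds.

Let $I_n(k)=\int_0^\infty e^{k\theta}\cosh^{-n}\theta\,d\theta$. With $i=(n+k)/2$ and $|k|<n$, the binomial tail is a beta integral:

$$P(S_{n-1}\le k-1)=(n-i)\binom{n-1}{i-1}\int_0^{1/2}t^{n-i-1}(1-t)^{i-1}dt .$$

Substituting $t=(1-\tanh\theta)/2$ gives the first equality in

(3.1) $$\frac{M(n,k)}{1-\alpha^2}=\frac{n^2-k^2}{n}\,I_n(k)=(n+1)I_{n+2}(k)+\frac kn .$$

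The second follows from $(\cosh^{-n})''=n^2\cosh^{-n}-n(n+1)\cosh^{-n-2}$ and two integrations by parts.

Integration by parts also gives $\Psi'=u\Psi+1-\alpha^2$, and $\Psi^{(j+1)}=u\Psi^{(j)}+j\Psi^{(j-1)}$ for $j\ge1$. Therefore

(3.2) $$\Psi'(\alpha)=1,\quad\Psi''(\alpha)=2\alpha,\quad\Psi^{(4)}(\alpha)=8\alpha+2\alpha^3,\quad\Psi^{(6)}(\alpha)=48\alpha+26\alpha^3+2\alpha^5 .$$

PROOF OF LEMMA 1.1. Let $n\ge2$. Conditioning on the last step of $S_{n-1}$ shows that $\mathcal PM=M$ when $k<n$, and that $\mathcal PM\le M$ when $k=n$. Also $M\ge0$, and $V(1,k)=\max(k,0)$. By (2.1) and induction, it suffices to prove $M(n,k)\ge k$ for $1\le k\le n$.

For $k=n$ this reads $2(1-\alpha^2)2^n\ge n$, which is true. For $k<n\le6$ the ratio $M/(2(1-\alpha^2)k)$ is as follows.

| $(n,k)$ | (3,1) | (4,2) | (5,1) | (5,3) | (6,2) | (6,4) |
|---|---|---|---|---|---|---|
| ratio | 2 | 7/4 | 11/5 | 2 | 26/15 | 31/12 |

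Each entry exceeds $1/(2(1-\alpha^2))=1.697\ldots$.

Now let $r=n+1\ge8$. Let $X$ have density $\frac{1-\alpha^2}{\alpha}e^{\alpha x-x^2/2}$ on $(0,\infty)$. By (3.2),

$$EX=1/\alpha,\qquad EX^2=2,\qquad EX^4/12>.784,\qquad EX^6/45<1.5 .$$

Put $\theta=x/\sqrt r$ in $I_{n+2}$, and let $L=(r+1)E\log\cosh(X/\sqrt r)$. Jensen's inequality, followed by $e^w\ge ew$, gives

$$(1-\alpha^2)\,r\,I_{n+2}(k)=\alpha\sqrt r\;E\exp\left\{\frac{kX}{\sqrt r}-(r+1)\log\cosh\frac X{\sqrt r}-\alpha X+\frac{X^2}2\right\}\ge\alpha\sqrt r\,e^{k/(\alpha\sqrt r)-L}\ge k\,e^{1-L}.$$

For all $\theta$ we have $\log\cosh\theta\le\theta^2/2-\theta^4/12+\theta^6/45$. Hence

$$1-L\ge-.216r^{-1}-.716r^{-2}-1.5r^{-3}.$$

Also $(1-\alpha^2)/n\ge.294(r^{-1}+r^{-2}+r^{-3})$. So by (3.1),

$$\frac{M(n,k)}k\ge1+\frac{.078r^2-.422r-1.206}{r^3},$$

which exceeds 1 for $r\ge8$. □

Define

$$G=M-k,\qquad D=M-V,\qquad \gamma=(4-5\alpha^2)/6=.078\ldots .$$

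Then $0\le D\le G$. For $n\ge2$ and $k<n$, (2.1) becomes

(3.3) $$D=\min\{G,\ \mathcal PD\}.$$

LEMMA 3.1.

(a) For $|u|\le2$, $\ M=\sqrt n\,\Psi(u)+O(n^{-1/2})$.

(b) For $\delta$ in any bounded set, $\ G=\dfrac{\alpha}{\sqrt n}(\delta^2+\gamma)+O(1/n)$.

(c) For $0\le k\le\alpha\sqrt n$, $\ G\ge(c\delta^2-C)/\sqrt n$.

PROOF. For $x\le n^{1/4}$,

$$\cosh^{-n}(x/\sqrt n)=e^{-x^2/2}\left(1+\frac{x^4}{12n}+O\!\left(\frac{x^6+x^8}{n^2}\right)\right).$$

Larger $x$ contribute negligibly to $I_n$, since $\log\cosh\theta\ge c\min(\theta,\theta^2)$. So (3.1) gives, for $|u|\le2$,

$$M=\sqrt n\,\Psi(u)+n^{-1/2}\left(\tfrac1{12}\Psi^{(4)}(u)-u^2\Psi(u)\right)+O(n^{-3/2}).$$

This proves (a). Expanding about $u=\alpha$ with (3.2) proves (b). Finally, $\Psi(u)-u$ has a double zero at $\alpha$, and $\Psi''\ge c$ on $[0,\alpha]$, which gives (c). □

LEMMA 3.2. $D$ is bounded on $\{\delta>0\}$. There is a constant $K\ge2$ such that, for large $n$, $(n,k)$ is a go point if $\delta\ge K$, and a stop point if $\delta\le1/3$.

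PROOF. Start with $\delta>0$, and draw until $\delta\le0$ or one ball remains. If the first event occurs, with $j$ balls left, then $\delta>-2$ and so $D\le G\le C/\sqrt j$. Otherwise we end at $(1,-1)$, where $D=0$. Since $D\le\mathcal PD$ along the way, $D$ is bounded.

Suppose in addition that $k\ge0$. By (2.2), the chance that this rule lasts more than $n/2$ draws is at most $C(1+\delta)/\sqrt n$. Hence $D\le C(1+\delta)/\sqrt n$. By Lemma 3.1(c), $D<G$ once $\delta\ge K$, for a suitable $K$. Points with $k<0$ are go points in any case.

For the other assertion let $W=V-k$, so that $W=\max\{0,\mathcal PW-k/n\}$ and $W\le G$. We have $W(n,k+2)\le W(n,k)$, since a player can always pretend that one randomly chosen plus ball is a minus ball. Consequently, at any point with $\delta\le4/3$, $W$ is at most the largest value of $G$ on $-2/3<\delta\le4/3$. By Lemma 3.1(b), this is less than $1.86\,\alpha/\sqrt n$ for large $n$.

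Let $w_n$ be the maximum of $W(n,k)$ over $\delta\le1/3$. For such points $k/n\ge(1-o(1))\alpha/\sqrt n$, and one step of the recursion gives

$$w_n\le\max\left\{0,\ \tfrac12w_{n-1}-.05\,\alpha/\sqrt n\right\}$$

for large $n$. So $w_n$ decreases geometrically until it reaches 0, and it stays there. □

## 4. The effect of the last draws. Proof of Theorem 1.2.

Let $\varphi(n,k)=n^{-\lambda}h(k/\sqrt n)$. The equation for $h$ says that $-\varphi_n-(k/n)\varphi_k+\frac12\varphi_{kk}=0$. The integral for $h$ gives $|h^{(j)}(u)|\le C_j(1+|u|)^{\nu-j}$ for $u\le3$. A draw has mean $-k/n$ and second moment 1, so Taylor's formula gives

(4.1) $$\mathcal P\varphi=\varphi+O\left(n^{-2-\lambda}(1+|u|)^\nu\right),\qquad u\le2 .$$

Let $\Omega_n=\{k:\delta\ge K\}$. Let $D_n(k)$ and $h_n(k)$ equal $D(n,k)$ and $h(k/\sqrt n)$ on $\Omega_n$, and zero elsewhere. We use the norm and inner product of $L^2(\pi_n)$.

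For $n/4\le\ell\le n/2$, let $Q=Q_{n,\ell}$ be the transition operator from $n$ balls to $\ell$ balls, killed if the lead lies outside $\Omega_j$ for some $\ell\le j\le n$. It is a contraction from $L^2(\pi_\ell)$ to $L^2(\pi_n)$.

By Lemma 3.2, $D=\mathcal PD$ on $\Omega_j$. At the point of exit $0<\delta<K$, and there both $D$ and $h(u)$ are $O(n^{-1/2})$. Also $E_{\rm urn}|k_t|\le|k|+C\sqrt n$. Optional stopping and (4.1) therefore give

(4.2) $$0\le D_n-QD_\ell\le Cn^{-1/2},\qquad Qh_\ell=(\ell/n)^\lambda h_n+O\left(n^{-1/2}+(1+|u|)/n\right).$$

LEMMA 4.1. Let $\ell=\lfloor n/2\rfloor$. There is $\rho<2^{-1/2}$ such that, for large $n$ and all $f\in L^2(\pi_\ell)$:

(a) $\|Qf\|\le\rho\|f\|$ if $f\perp h_\ell$;

(b) $\langle Qf,h_n\rangle=2^{-\lambda}\langle f,h_\ell\rangle+o(1)\|f\|$, with $o(1)$ independent of $f$.

PROOF. Embed $L^2(\pi_n)$ isometrically in $L^2(\mathbb R)$ by sending $f$ to the step function equal to $f(k)(\sqrt n\,\pi_n(k)/2)^{1/2}$ on $[(k-1)/\sqrt n,(k+1)/\sqrt n)$. Likewise embed the Gaussian $L^2$ space, by multiplying by the square root of the normal density. We show that $Q$ converges in Hilbert-Schmidt norm.

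First omit the killing. The operator is then $Uf(S_n)=E[f(S_\ell)\mid S_n]$. The elementary symmetric polynomials $e_d$ in the first $n$ steps of the walk form an orthogonal basis of the functions of $S_n$, with $\|e_d\|^2=\binom nd$. By exchangeability, $U$ sends the $e_d$ of $\ell$ steps to $\binom\ell d/\binom nd$ times the $e_d$ of $n$ steps. So the squared Hilbert-Schmidt norm of $U$ is $\sum_d\binom\ell d/\binom nd$, which tends to $\sum_d2^{-d}$.

By the local limit theorem, the kernel of $U$ converges pointwise to that of the Ornstein-Uhlenbeck semigroup with generator $\frac12(f''-uf')$, at time $\log2$. This limit has eigenvalues $2^{-d/2}$, so its squared Hilbert-Schmidt norm is also $\sum_d2^{-d}$. Pointwise convergence together with convergence of norms gives convergence of the kernels in $L^2(\mathbb R^2)$.

The kernel of $Q$ is the kernel of $U$ times the probability that a random walk bridge with the given endpoints stays in the sets $\Omega_j$. Rescaled random walk bridges converge weakly to Brownian bridges [9]. So this factor, which lies in $[0,1]$, converges almost everywhere to its Brownian counterpart. Hence $Q$ converges in Hilbert-Schmidt norm to $Q^\infty$, the same semigroup killed at $\alpha$.

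The operator $Q^\infty$ is compact and self-adjoint. The function $h$, restricted to $(-\infty,\alpha)$, is a positive Dirichlet eigenfunction, so it is the ground state, with eigenvalue $2^{-\lambda}$.

Write the next eigenvalue as $2^{-\lambda_2}$. We claim $\lambda_2>1/2$. Otherwise, some nonzero combination $F$ of the first two eigenfunctions, extended by zero, has Gaussian mean zero and satisfies $\int F'^2\le\int F^2$ for the Gaussian measure. This is the equality case of the Gaussian Poincaré inequality, so $F$ is linear. That is impossible, since $F$ vanishes on $(\alpha,\infty)$.

Finally, the embedded $h_n$ converge in $L^2$ to the embedded ground state, because $h^2\le C(1+|u|)$ and $u$ has second moment 1 under $\pi_n$. Both assertions follow, with any $\rho\in(2^{-\lambda_2},2^{-1/2})$. □

PROOF OF THEOREM 1.2. Write $D_n=a_nh_n+r_n$ with $r_n\perp h_n$. The numbers $a_n$ are bounded, since $D_n$ is bounded and $\|h_n\|$ has a positive limit. By (4.2),

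(4.3) $$D_n=(\ell/n)^\lambda a_\ell h_n+Qr_\ell+O(n^{-1/2})\quad\text{in }L^2(\pi_n).$$

Take $\ell=\lfloor n/2\rfloor$ and project orthogonally to $h_n$. Lemma 4.1(a) gives $\|r_n\|\le\rho\|r_\ell\|+Cn^{-1/2}$. Since $\rho\sqrt2<1$, it follows that $\|r_n\|=O(n^{-1/2})$.

Next project (4.3) on $h_n$. For all $n/4\le\ell\le n/2$ we get $n^\lambda a_n-\ell^\lambda a_\ell=O(n^{\lambda-1/2})$. These errors are summable along geometric sequences. So $a_n=An^{-\lambda}+O(n^{-1/2})$ for some $A\ge0$, and

$$\|D_n-An^{-\lambda}h_n\|=O(n^{-1/2}).$$

For $|u|\le1$, (2.2) gives $|Qf(k)|\le C\|f\|$. One more use of (4.2) therefore yields

(4.4) $$D(n,k)=A\varphi(n,k)+O(n^{-1/2}),\qquad|k|\le\alpha\sqrt n .$$

In the strip $0\le\delta<K$, (4.4) holds because both $D$ and $\varphi$ are $O(n^{-1/2})$. With Lemma 3.1(a), this is the expansion in the theorem.

It remains to show $A>0$. Start from $|k|\le\alpha\sqrt n/2$. By the central limit theorem for the hypergeometric law, the lead reaches $\delta\le0$ within $n/2$ draws with probability at least $c$. On that event, by Lemma 3.2, the optimal rule stops within $n/2$ draws at a point with $-2<\delta<K$. There $D=G\ge c/\sqrt n$, because $\gamma>0$. Since $D\ge0$ everywhere by Lemma 1.1, we get $D(n,k)\ge c/\sqrt n$. Hence

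$$z_n:=\sqrt n\,\langle D_n,h_n\rangle\ge c .$$

Suppose $A=0$. Then $\|D_n\|=O(n^{-1/2})$, so $z_n$ is bounded. But $D_n\ge QD_\ell$ and Lemma 4.1(b) give

$$z_n\ge2^{1/2-\lambda}z_{\lfloor n/2\rfloor}-o(1).$$

Since $\lambda<1/2$, this is incompatible with $0<\liminf z_n<\infty$. □

## 5. Computing tree sums.

The term $A\varphi$ shifts the curve along which stopping is cheapest. Put

$$c_n=\alpha\sqrt n-Bn^{-\lambda},\qquad y=y(n,k)=c_n-k .$$

For bounded $\delta$ we have $A\varphi=2\alpha Bn^{-1/2-\lambda}\delta+O(1/n)$. Use Lemma 3.1(b) and complete the square. Since $2\lambda>3/8$, for bounded $y$ we obtain

(5.1) $$G-A\varphi=\frac\alpha{\sqrt n}\left(y^2+\gamma+O(n^{-3/8})\right).$$

Fix a starting point $(n,k)$ with $n$ large. Let

$$N=\lfloor n^{3/4}\rfloor,\qquad \mu=\frac{\alpha}{2\sqrt n},\qquad d_t=c_n-c_{n-t},\qquad y_t=y(n-t,k+S_t)=y_0-d_t-S_t .$$

Here $N$ is the horizon, and $d_t$ is the distance by which the curve has dropped after $t$ draws. For $t\le N$,

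(5.2) $$d_t=\mu t+O\left(t^2n^{-3/2}+t/n\right).$$

Stopping rules are considered only up to time $N$. Conditions on them refer to times $t\le N$, and we set $\tau=\infty$ if the rule has not stopped by then. Let $\tau^*$ be the first time $t\ge1$ at a stop point. Measure the advantage of continuing by

$$\Delta(n,k)=\frac{\sqrt n}{\alpha}\left(\mathcal PV(n,k)-k\right)=\frac{\sqrt n}{\alpha}\left(G-\mathcal PD\right)(n,k).$$

LEMMA 5.1. Let $0\le y_0\le K$. Let $\tau\ge1$ be a stopping time with $y_t\ge0$ for $t<\tau$, and $|y_\tau|\le1$. Then

$$\Delta(n,k)\ge y_0^2-E\left[y_\tau^2;\ \tau\le N\right]-O(n^{-3/8}).$$

If $\tau=\tau^*$, equality holds up to $O(n^{-3/8})$.

PROOF. Cut the tree at time $\tau$, at time $N$, or when the lead reaches 0, whichever comes first. By (3.3), $\mathcal PD(n,k)$ is at most the urn expectation of $D$ at the cut, and $D\le G$ at time $\tau$. Both inequalities are equalities for $\tau^*$. By (4.1), the urn expectation of $\varphi$ at the cut is $\varphi(n,k)+O(Nn^{-2})$. So we may work with $D-A\varphi$, and we pass to the walk by (2.2).

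Before $\tau$ the walk satisfies $S_t\le K$. It therefore survives to the horizon with probability $O(N^{-1/2})=O(n^{-3/8})$, and it takes the lead to 0 before $\tau$ with probability $O(n^{-1/2})$. In these two cases the weight in (2.2) is bounded, and $D-A\varphi=O(n^{-1/2})$ by (4.4).

In the remaining case, $u=\alpha+O(n^{-1/2})$ both at the start and at the cut. The weight, multiplied by $\sqrt{n/(n-\tau)}$, is then $1+O(n^{-1/2}+\tau/n)$, and $E[\tau;\tau\le N]=O(\sqrt N)$ by (2.3). Applying (5.1) at the cut gives

$$\frac{\sqrt n}\alpha(\mathcal PD-A\varphi)(n,k)\le\gamma+E\left[y_\tau^2;\ \tau\le N\right]+O(n^{-3/8}),$$

with equality up to the error for $\tau^*$. Subtract this from (5.1) at the starting point. □

The next lemma evaluates the sum for any rule whose boundary lies within $\varepsilon$ of $y=1/2$. The uncertainty $\varepsilon$ enters the answer only after multiplication by $n^{-1/4}$, which is why feedback works.

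LEMMA 5.2. Let $y_0=\frac12+s$ with $|s|\le\varepsilon\le\frac15$. Let $\tau\ge1$ be a stopping time such that

(i) $\tau\le T$;

(ii) $y_\tau\le\frac12+\varepsilon$;

(iii) $y_t\ge\frac12-\varepsilon$ for $t<\tau$.

Then $\tau$ satisfies the hypotheses of Lemma 5.1, and

$$y_0^2-E\left[y_\tau^2;\ \tau\le N\right]=s+\sigma n^{-1/4}+O\left(\varepsilon n^{-1/4}+n^{-3/8}\right).$$

PROOF. One step lowers $y_t$ by at most $1+O(\mu)$. So (ii) and (iii) give $|y_\tau|\le\frac12+\varepsilon+O(\mu)$, and Lemma 5.1 applies.

If $S_1=1$, then $\tau=1$ and $y_0^2-y_\tau^2=2s+O(\mu)$. This branch contributes $s+O(\mu)$.

Suppose $S_1=-1$ and $\tau\le N$. Let $j=-S_\tau$. By (i) and (ii), $0\le j\le d_\tau+\frac25$. In particular $j=0$ if $d_\tau\le\frac12$, and $j\le2d_\tau$ always. We claim that

(5.3) $$y_0^2-y_\tau^2=g(d_\tau)+O\left(\varepsilon\min(1,d_\tau)+\mu\right).$$

If $d_\tau\le\frac12$, then $y_\tau=y_0-d_\tau$, and the left side is exactly $g(d_\tau)+2sd_\tau$. If $d_\tau>\frac12$, use $y_\tau\equiv\frac12+s-d_\tau \pmod 1$ and the bound on $|y_\tau|$. They give

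$$y_\tau^2=\operatorname{dist}(\tfrac12-d_\tau,\mathbb Z)^2+O(\varepsilon+\mu)=\tfrac14-g(d_\tau)+O(\varepsilon+\mu),$$

while $y_0^2=\frac14+O(\varepsilon)$. This proves (5.3). By (2.3) and $\tau\le T$, the error in (5.3) has expectation $O(\varepsilon n^{-1/4}+n^{-1/2})$.

We now move the leaves onto the Catalan tree, in three steps.

First, by (5.2) and (2.3), replacing $g(d_\tau)$ by $g(\mu\tau)$ costs $O(N^{3/2}n^{-3/2}+N^{1/2}/n)=O(n^{-3/8})$ in expectation.

Second, given the path up to $\tau$, the time $T-\tau$ is a first passage time across $j\le C\mu\tau$ levels. So replacing $g(\mu\tau)$ by $g(\mu T)$ costs at most

$$C\sqrt\mu\;E^-[j;\ \tau\le N]\le C\mu^{3/2}\sqrt N=O(n^{-3/8}).$$

Third, $P^-(\tau>N)\le P^-(T>N)=O(n^{-3/8})$, so the restriction $\tau\le N$ can be dropped.

The branch $S_1=-1$ therefore contributes $\frac12E^-g(\mu T)$, up to the stated error. By Lemma 2.1 this is $\sigma n^{-1/4}+O(\mu)$. □

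## 6. Proof of Theorem 1.3, using feedback.

Write $y(n,k)=\frac12+s$, so that $b(n)-k=s+\sigma n^{-1/4}$. Throughout, $n$ is large.

*The go side.* If $y\ge K$, then $\delta\ge K$, and we have a go point by Lemma 3.2.

If $.7\le y\le K$, apply Lemma 5.1 to the first time that $y_t\le\frac12$. It gives $\Delta\ge.49-.25-o(1)>0$.

If $|s|\le\frac15$, let $\tau$ be the first $t\ge1$ with $y_t\le y_0$. This rule satisfies (i), (ii) and (iii) with $\varepsilon=|s|$. By Lemmas 5.1 and 5.2,

$$\Delta(n,k)\ge s+\sigma n^{-1/4}-C\left(|s|n^{-1/4}+n^{-3/8}\right).$$

Since $|s|\le|s+\sigma n^{-1/4}|+\sigma n^{-1/4}$, the right side is positive once $s+\sigma n^{-1/4}\ge Cn^{-3/8}$, for a larger $C$.

This proves the first half of the theorem. In particular, every stop point with $n$ large has $y<\frac12$.

*The stop side.* Suppose we know that all go points with $n$ large satisfy $y\ge\frac12-\varepsilon(n)$, where $\varepsilon(n)$ is either $\frac15$ or a constant multiple of $n^{-1/4}$. We show that they then satisfy

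(6.1) $$s+\sigma n^{-1/4}\ge-C\left(\varepsilon(n)n^{-1/4}+n^{-3/8}\right).$$

Let $(n,k)$ be a go point. We may assume $s<0$. Choose $n'\le n$ as small as possible such that there is a go point $(n',k')$ with $k'\ge k$. Since $n'\ge k$, the number $n'$ is also large. The sequence $c_n$ is increasing, so

$$.3\le y(n',k')\le y(n,k)<.5 .$$

Hence $k'=k$ and $c_n-c_{n'}<.2$, and so $n'=n-O(\sqrt n)$.

Consider the rule $\tau^*$ started from $(n',k)$. It satisfies (i) by the minimality of $n'$. It satisfies (ii) by the go side. It satisfies (iii) by our supposition, with $\varepsilon=\min\{\frac15,2\varepsilon(n)\}$. The equality case of Lemma 5.1, together with Lemma 5.2, gives

$$0<\Delta(n',k)=y(n',k)-\tfrac12+\sigma n'^{-1/4}+O\left(\varepsilon(n)n^{-1/4}+n^{-3/8}\right).$$

Since $y(n,k)\ge y(n',k)$ and $n'^{-1/4}=n^{-1/4}+O(n^{-3/4})$, this proves (6.1).

By Lemma 3.2, go points have $\delta>\frac13$, and hence $y>.3$. So the supposition holds with $\varepsilon(n)=\frac15$. Then (6.1) shows that it holds with $\varepsilon(n)=Cn^{-1/4}$. Feeding this back into (6.1), we find that every go point satisfies

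$$b(n)-k=s+\sigma n^{-1/4}\ge-Cn^{-3/8}.$$

After enlarging $C$, this is the second half of Theorem 1.3. □
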